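\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Qu}{\mathbb H}
\newcommand{\hur}{\mathcal H}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sH}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\hj}{\hat\jmath}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Quaternionic approximation without monotonicity]
{Metrical Diophantine approximation for quaternions without monotonicity}
\author{Claude}
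\date{Autonomous unpublished manuscript}

\begin{abstract}
The quaternionic theorems of Khintchine and Jarn\'\i k are shown to hold without monotonicity, and with an arbitrary shift for each value of the norm of the denominator. They are deduced from an asymptotic formula for the number of solutions whose admissible error terms are determined exactly; the optimal exponent is $2/3$. Khintchine's theorem fails if either the approximation function or the shift may depend on the denominator itself.
\end{abstract}

\maketitle

\section{Introduction}

The metrical theory of Diophantine approximation asks how often a typical real number $\xi$ satisfies an inequality
\[
\Big|\xi-\frac pq\Big|<\Psi(q).
\]
For decreasing $\Psi$, Khintchine's theorem decides whether there are infinitely many solutions. Three questions then arise. Is monotonicity needed? May the numerator be shifted? How many solutions are there?

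Dodson and Everitt \cite{DE} proved the theorems of Khintchine and Jarn\'\i k for the approximation of quaternions by ratios $pq^{-1}$ of Hurwitz integers. Their divergence results are homogeneous and require $\Psi$ to be a decreasing function of the integer part of $|q|$. They note the difficulty of removing monotonicity and pose the quantitative theorem as an open question. Gonz\'alez Robert, Hussain, Shulga and Ward \cite{GHSW} extended the monotonic theory to weighted systems of quaternionic linear forms. For the related problem of rational approximation on spheres, counting theorems are due to Kelmer and Yu \cite{KY1,KY2}.

This paper answers all three questions for quaternions. Let the approximation function and the shift be \emph{arbitrary} functions of $|q|$, and suppose that the expected number $W$ of solutions tends to infinity. Then for almost all $\xi$ the number of solutions is
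\[
W+o\big(W^{2/3}(\log W)^{2/3+\eps}\big)
\]
for every $\eps>0$, and this is false for $\eps=0$. Theorem~\ref{thm:count} gives the exact criterion for an error term to be admissible. For the step functions used in \cite{DE}, monotonic or not, the error drops to $O(W^{1/2+\eps})$. The Khintchine--Jarn\'\i k theorem follows with no condition on the approximation function (Theorem~\ref{thm:KJ}).

Two measure-theoretic tools are given in \S\ref{sec:measure}. The real theory, and the ideas taken from it, are recalled in \S\ref{sec:real}. The arithmetic is developed in \S\ref{sec:arith} and the near-resonant sets are described in \S\ref{sec:approx}. The theorems are stated in \S\ref{sec:results}. After some counting lemmas in \S\ref{sec:sums}, the case of convergence is settled in \S\ref{sec:conv} and that of divergence in \S\ref{sec:div}. The examples showing that the results are sharp occupy \S\ref{sec:sharp}.

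\section{Measure and dimension}\label{sec:measure}

By a \emph{dimension function} we mean a continuous non-decreasing $f\colon[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. The Hausdorff measure $\sH^f(E)$ is the limit as $\delta\to0$ of $\inf\sum f(\rho_i)$, taken over covers of $E$ by balls of radii $\rho_i\le\delta$. Using arbitrary sets and their diameters changes this by a bounded factor. We shall need the Mass Transference Principle of Beresnevich and Velani \cite[Theorem 2]{BV}.

\begin{theorem}\label{thm:MTP}
Let $f$ be a dimension function with $f(x)/x^4$ monotonic, and let $B(x_i,\rho_i)$ be balls in $\mathbb R^4$ with $\rho_i\to0$. If $\limsup B(x_i,f(\rho_i)^{1/4})$ has full Lebesgue measure, then $\sH^f(B\cap\limsup B(x_i,\rho_i))=\sH^f(B)$ for every ball $B$.
\end{theorem}

The second tool is the Rademacher--Menshov argument, stopped after $L$ steps.

\begin{lemma}\label{lem:RM}
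Let $(X_n)$ be a finite sequence of non-negative functions on a probability space, and let $w_n>0$ have sum $W$. Suppose that $\int X_n\le Kw_n$ and that $\Var\sum_{n\in I}X_n\le V\sum_{n\in I}w_n$ for every set $I$. Then for each integer $L\ge0$,
\[
\Big\|\max_x\Big|\sum_{n\le x}\Big(X_n-\int X_n\Big)\Big|\,\Big\|_2\ll(L+1)\sqrt{VW}+2^{-L}KW.
\]
\end{lemma}

\begin{proof}
Let $S(t)$, $0\le t\le W$, be piecewise linear with value $\sum_{n\le x}X_n$ at $t=\sum_{n\le x}w_n$, and put $S_0=S-\int S$. An increment of $S_0$ over an interval of length $h$ has variance at most $3Vh$. Hence the largest increment over the $2^i$ dyadic intervals of length $2^{-i}W$ has $L^2$ norm at most $\sqrt{3VW}$. If $t$ is a multiple of $2^{-L}W$, then $S_0(t)$ is a sum of at most one such increment for each $i\le L$. If $t$ lies between consecutive multiples $t_1<t_2$, then $S_0(t_1)-2^{-L}KW\le S_0(t)\le S_0(t_2)+2^{-L}KW$, because $S$ is non-decreasing.
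\end{proof}

\section{Real metrical Diophantine approximation}\label{sec:real}

On the line, Schmidt \cite{S60,S64} made the monotonic theory quantitative and inhomogeneous. Duffin and Schaeffer \cite{DS} showed that monotonicity cannot be dropped. Their conjecture on reduced fractions was proved by Koukoulopoulos and Maynard \cite{KM} and made quantitative in \cite{ABH,KMY}. For simultaneous approximation Gallagher \cite{Ga} removed monotonicity, and the last inhomogeneous case, that of the plane, was recently settled by Allen, Hauke-Treuer and Ram\'\i rez \cite{AHR}. Shifts which move with the denominator are studied in \cite{MR}.

Several ideas from this theory are used below. Reducing a shifted fraction with respect to a rational approximation of the shift goes back to Schmidt \cite{S64}; see also \cite{CT}. The combination of this device with estimates for Bohr sets occurs in \cite{AHR}. Sieve majorants are used to estimate a variance in \cite{ABH}; ours is a square, as in Selberg's sieve.

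\section{Quaternionic Diophantine approximation}\label{sec:arith}

\subsection{Preliminaries on quaternionic arithmetic}

Let $\hur$ be the ring of Hurwitz integers, the lattice of covolume $1/2$ in $\Qu$ spanned by $\mathbf i,\mathbf j,\mathbf k$ and $(1+\mathbf i+\mathbf j+\mathbf k)/2$. Write $|\xi|$ for the Euclidean length, $N(\xi)=|\xi|^2$ for the norm and $\|\xi\|$ for the distance to $\hur$. In a fraction $a/b$ it is understood that $a\in\hur$ and $b\in\N$. The functions $\tau$ and $\sigma$ give the number and the sum of divisors. For $n\in\N$ let $n_o$ be the odd part of $n$, and put
\[
\vs(n)=\sigma(n_o)/n_o\le1+\log n_o,\qquad \hat n=\sqrt{nn_o}.
\]

The following facts are standard \cite{CS,Vo}. There are $24$ units, every one-sided ideal is principal, and $q\hur$ and $\hur q$ have index $N(q)^2$. The number of elements of norm $n$ is $r(n)=24\sigma(n_o)$. If $j\mid N(q)$, then $q$ has a left and a right divisor of norm $j$. The elements of even norm form a two-sided ideal. For an odd prime $\ell$, the ring $\hur\otimes\Z_\ell$ is isomorphic to $M_2(\Z_\ell)$, with $N$ corresponding to the determinant.

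The formula for $r$ gives
\begin{equation}\label{eq:r}
j_or(k)\le r(kj),\qquad r(k)r(j)\le24\min\{\vs(k),\vs(j)\}\,r(kj).
\end{equation}
Moreover $\sum_{n\le x}r(n)=\pi^2x^2+O(x\log2x)$ and $\sum_{n\le x}\vs(n)\ll x$ for $x\ge1$. Since $\hj=2^{i/2}j_o$ when $j=2^ij_o$, summation over $i$ yields, for $x>0$ and $E\ge1$,
\begin{equation}\label{eq:hat}
\sum_{\hj\le x,\ j/j_o\ge E}r(j)\ll\frac{x^2}E,\qquad\sum_{\hj\le x}\vs(j)\ll x.
\end{equation}

\subsection{Pairs of denominators}

For non-zero $q,q'\in\hur$ fix $d,c,u,v\in\hur$ with
\[
q\hur+q'\hur=d\hur,\qquad q\hur\cap q'\hur=c\hur,\qquad c=qu=q'v.
\]
Put $k=N(d)$, $n=N(q)=kj$ and $n'=N(q')=kj'$, and call $(k,j,j')$ the \emph{type} of $(q,q')$. This notation is kept throughout.

\begin{lemma}\label{lem:type}
We have $N(u)=j'$, $N(v)=j$ and
\[
\hur q^{-1}\cap\hur q'^{-1}=\hur d^{-1},\qquad\hur u+\hur v=\hur.
\]
In particular $j$ and $j'$ are not both even. At most $24r(k)$ pairs of a given type have the same $(u,v)$, so there are $O(r(k)r(j)r(j'))$ pairs of that type.
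\end{lemma}

\begin{proof}
Comparing indices gives $N(c)N(d)=nn'$, whence the norms of $u$ and $v$. Both $xq$ and $xq'$ lie in $\hur$ exactly when $xd$ does, which is the first identity. It follows that $\hur$ has index $(nn'/k)^2=N(c)^2$ in $\hur q^{-1}+\hur q'^{-1}$. This sum is contained in $\hur c^{-1}$ and so equals it, which is the second identity. Consequently $\hur u\cap\hur v$ has index $(jj')^2$, and $d^{-1}c$ is one of its $24$ generators. There are $r(k)$ choices for $d$.
\end{proof}

\subsection{Shifted fractions}\label{sec:G}

A \emph{fraction of norm $n$} is a pair $(p,q)$ with $N(q)=n$ and $p\in\hur/\hur q$. There are $r(n)n^2$ of them. Let $\gamma^*=a/b$ and write $\cM=\hur+\gamma^*\hur=\beta^{-1}\hur$. Then $\beta$ and $\alpha=\beta\gamma^*$ lie in $\hur$, and $\alpha\hur+\beta\hur=\hur$. Define
\[
G(p,q)=N(g),\qquad\text{where }\ \hur(\beta p+\alpha)+\hur q=\hur g.
\]
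Thus $G(p,q)$ divides $n$. It is the greatest common divisor of the norms of the elements of $\hur g$. Hence for fixed $q$ and $l\in\N$, the condition $l\mid G(p,q)$ depends only on $p$ modulo $l\hur$.

\begin{lemma}\label{lem:G}
The proportion of fractions of norm $n$ with $j\mid G(p,q)$ is at most $\vs(j)/j^2$. Hence the proportion with $G(p,q)>J$ is $O(1/J)$, uniformly in $n$ and $\gamma^*$.
\end{lemma}

\begin{proof}
If $j\mid G(p,q)$, some left ideal $\hur t$ with $N(t)=j$ contains both $q$ and $\beta p+\alpha$. Such an ideal contains $r(n/j)\le r(n)/j_o$ elements $q$ of norm $n$, and a class modulo $\hur t$ splits into $(n/j)^2$ classes modulo $\hur q$. So it is enough to show that there are at most $\sigma(j_o)$ pairs $(\hur t,\ p\bmod\hur t)$ with $\beta p+\alpha\in\hur t$. By the Chinese remainder theorem we may take $j$ to be a power of a prime $\ell$.

If $\ell\nmid N(\beta)$, there is one class $p$ for each of the $\sigma(j_o)$ ideals. If $\ell=2$ divides $N(\beta)$, or if $\beta\in\ell\hur$, then $\ell\nmid N(\beta p+\alpha)$ for all $p$, and there are no pairs.

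In the remaining case we work in $M_2(\Z_\ell)$, where the ideals consist of the matrices with rows in a sublattice of $\Z_\ell^2$ of index $j$. We may multiply $\alpha$ and $\beta$ on the left by one invertible matrix, and $p$ by another. So we may assume $\beta=\operatorname{diag}(\ell^i,1)$ with $i\ge1$. The first row of $\beta p+\alpha$ is then non-zero modulo $\ell$, and therefore lies in exactly one sublattice of index $j$. For uniformly random $p$ the second row is uniform and independent of the first, so it lies in that sublattice with probability $1/j$. The number of pairs is thus $j^2\cdot j^{-1}\le\sigma(j)$.
\end{proof}

\begin{lemma}\label{lem:coincide}
Given $\gamma^*=a/b$ and $\gamma'^*=a'/b'$, there is a non-zero $s\in\hur$ with the following property. If $(p+\gamma^*)u=(p'+\gamma'^*)v$ for a pair $(q,q')$ and $p,p'\in\hur$, then $v\in s\hur$ and $j/N(s)\le G(p,q)$.
\end{lemma}

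\begin{proof}
Put $\cM'=\hur+\gamma'^*\hur$ and let $s\hur=\{h\in\hur:\gamma'^*h\in\cM\}$. Then $[\cM+\cM':\cM]=N(s)^2$, and the hypothesis gives $v\in s\hur$. The point $x=(p+\gamma^*)q^{-1}=(p'+\gamma'^*)q'^{-1}$ satisfies $xd\in\cM+\cM'$. So the right ideal $\{h\in\hur:xdh\in\cM\}$ has a generator $e\ne0$ with $N(e)\le N(s)$. Right multiplication by $q^{-1}de$ sends both $\beta p+\alpha$ and $q$ into $\hur$, and hence also $g$. Taking norms gives $G(p,q)N(e)/j\ge1$.
\end{proof}

\section{$\Psi$-approximable quaternions}\label{sec:approx}

Let $\Psi\colon\{\sqrt n:n\in\N\}\to[0,\infty)$ be any function, write $\Psi_n=\Psi(\sqrt n)$, and let $\bg=(\gamma_n)$ be any sequence in $\Qu$. We consider
\begin{equation}\label{eq:main}
\big|\xi-(p+\gamma_{N(q)})q^{-1}\big|<\Psi(|q|),\qquad p,q\in\hur,\ q\ne0.
\end{equation}
Let $\cN(\xi,Q)$ be the number of solutions with $|q|<Q$, and let $\cW(\Psi,\bg)$ be the set of $\xi$ with infinitely many solutions. Both are periodic modulo $\hur$. Integrals are taken over $\T=\Qu/\hur$ with respect to its Haar probability measure $\mu$.

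\subsection{Resonant points and near-resonant sets}

The resonant points are the $(p+\gamma_n)q^{-1}$. Let $B_{p,q}$ be the ball defined by \eqref{eq:main} and $\chi_{p,q}$ its indicator function. For a real function $\phi$ on $\hur/\hur q$ put
\[
F_q^\phi=\sum_{p\in\hur}\phi(p)\chi_{p,q},\qquad F_q=\sum_{p\in\hur}\chi_{p,q},\qquad\mu_q=\int F_q=\pi^2n^2\Psi_n^4.
\]
With $w_n=\pi^2r(n)n^2\Psi_n^4$, the mean of $\cN(\cdot,Q)$ is
\[
W(Q)=\sum_{n<Q^2}w_n=\pi^2\sum_{0<|q|<Q}|q|^4\Psi(|q|)^4.
\]

\subsection{Overlaps}

For a pair $(q,q')$ put
\[
\psi=\min(\Psi_n,\Psi_{n'}),\qquad D=\sqrt{kjj'}\,\max(\Psi_n,\Psi_{n'}).
\]
If $B_{p,q}$ meets $B_{p',q'}$, right multiplication by $c$ shows that
\begin{equation}\label{eq:meet}
|(p+\gamma_n)u-(p'+\gamma_{n'})v|<2D,\qquad\text{whence}\qquad\|\gamma_nu-\gamma_{n'}v\|<2D.
\end{equation}

\begin{lemma}\label{lem:overlap}
\begin{enumerate}
\item[(a)] $\mu_q\mu_{q'}=\pi^4k^2\psi^4D^4$ and $\int F_qF_{q'}\ll k^2\psi^4(1+D)^4$.
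\item[(b)] $|\Cov(F_q,F_{q'})|\ll k^2\Psi_n^2\Psi_{n'}^2$.
\item[(c)] If $|\phi|,|\phi'|\le1$ are also periodic modulo $l\hur$, where $l\in\N$ and $l\le D$, then $|\Cov(F_q^\phi,F_{q'}^{\phi'})|\ll\mu_q\mu_{q'}\,l/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_R(x)=\#\{h\in\hur:|x-h|<R\}$, which has mean $\pi^2R^4$. By Lemma~\ref{lem:type}, $pu-p'v$ takes each value in $\hur$ exactly $k^2$ times as $(p,p')$ runs over $\hur^2/\hur(q,q')$. Multiplying the balls on the right by $c$, we obtain
\begin{equation}\label{eq:corr}
\int F_qF_{q'}=\frac{k^2}{N(c)^2}\int P_R(x-\gamma_nu)\,P_{R'}(x-\gamma_{n'}v)\,d\mu(x),
\end{equation}
where $R=|c|\Psi_n$ and $R'=|c|\Psi_{n'}$. This identity holds for any two shifts and radii. Replacing $P_R$ and $P_{R'}$ by their means turns the right side into $\mu_q\mu_{q'}$. As $\max(R,R')=D$ and $P_D\ll(1+D)^4$, (a) follows.

For (b) it suffices, by Cauchy--Schwarz, that $\Var P_R\ll R^4$. This is clear for $R\le1$, when $P_R\ll1$. For $R>1$ we follow Kendall \cite{Ke}. The Fourier transform of the ball is $O(R^{3/2}|h|^{-5/2})$ at frequency $h$, so Parseval's identity gives $\Var P_R\ll R^3$.

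If $D\ge1$, then $P_D=\pi^2D^4(1+O(1/D))$ everywhere, so \eqref{eq:corr} equals $\mu_q\mu_{q'}(1+O(1/D))$. For (c) make the measure-preserving substitution $\xi\mapsto l\xi$. It turns $F_q^\phi$ into a sum, over $p_0$ modulo $l\hur$, of $\phi(p_0)$ times the function $F_q$ formed with shift $(p_0+\gamma_n)/l$ and radius $\Psi_n/l$. These $l^4$ functions have mean $\mu_q/l^4$. Treat $F_{q'}^{\phi'}$ likewise, and apply the last estimate, with $D/l$ in place of $D$, to each product.
\end{proof}

\section{Metrical Diophantine approximation in $\Qu$: the results}\label{sec:results}

\subsection*{The quantitative Khintchine theorem for $\Qu$}

\begin{theorem}\label{thm:count}
Let $\Phi\colon[1,\infty)\to[1,\infty)$ be non-decreasing.
\begin{enumerate}
\item[(a)] If $\sum_m\Phi(m)^{-3/2}<\infty$, then for every $\Psi$ with $W(Q)\to\infty$ and every $\bg$,
\[
\cN(\xi,Q)=W(Q)+o\big(\Phi(W(Q))\big)\qquad\text{for almost all }\xi.
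\]
\item[(b)] If $\sum_m\Phi(m)^{-3/2}=\infty$, there is a $\Psi$ with $W(Q)\to\infty$ such that, for $\bg=0$,
\[
\limsup_{Q\to\infty}\frac{|\cN(\xi,Q)-W(Q)|}{\Phi(W(Q))}=\infty\qquad\text{for almost all }\xi.
\]
\end{enumerate}
\end{theorem}

Part (a) comes from an inequality which is uniform in all the data.

\begin{theorem}\label{thm:max}
For all $\Psi$, $\bg$, $Q$ and $\lambda>0$,
\[
\mu\Big\{\xi:\max_{Q'\le Q}|\cN(\xi,Q')-W(Q')|>\lambda\Big\}\ll W(Q)\,\lambda^{-3/2},
\]
with an absolute implied constant.
\end{theorem}

The exponent $3/2$ reflects the solutions $(pt,qt)$ generated by a single solution $(p,q)$. For suitable $\Psi$ they come in clusters of size $J^2$ with frequency $J^{-3}$. In several natural situations large clusters are rarer.

\begin{theorem}\label{thm:sqrt}
Suppose that $W(Q)\to\infty$ and that one of the following holds:
\begin{enumerate}
\item[(a)] $\Psi$ is non-increasing;
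\item[(b)] $\Psi(x)$ depends only on the integer part of $x$, and $Q$ runs through $\N$;
\item[(c)] $\gamma_n=\gamma$ for all $n$, and for some $\omega>0$ we have $|\gamma-a/b|\gg_\gamma b^{-\omega}$ for all $a/b$.
\end{enumerate}
Then for every $\eps>0$ and almost all $\xi$, $\ \cN(\xi,Q)=W(Q)+O(W(Q)^{1/2+\eps})$ as $Q\to\infty$.
\end{theorem}

\subsection*{The Khintchine--Jarn\'\i k theorem for $\Qu$}

\begin{theorem}\label{thm:KJ}
Let $f$ be a dimension function with $f(x)/x^4$ monotonic. For all $\Psi$ and $\bg$ and every ball $B\subset\Qu$,
\[
\sH^f(B\cap\cW(\Psi,\bg))=
\begin{cases}
0&\text{when }\sum_{q\ne0}|q|^4f(\Psi(|q|))<\infty,\\
\sH^f(B)&\text{when }\sum_{q\ne0}|q|^4f(\Psi(|q|))=\infty.
\end{cases}
\]
\end{theorem}

For a step function as in Theorem~\ref{thm:sqrt}(b), this critical sum is comparable with $\sum_m m^7f(\Psi(m))$. So the word `decreasing' can be deleted from the hypotheses on $\Psi$ in \cite[Theorems 6.1--6.3]{DE}.

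\subsection*{Dependence on the denominator}

Our only assumption is that the radius and the shift depend on $q$ through $|q|$. Neither half of it can be dropped.

\begin{theorem}\label{thm:false}
There are $\rho_q\ge0$ and $\gamma_q\in\Qu$ with $\sum_q|q|^4\rho_q^4=\infty$ such that $|\xi-(p+\gamma_q)q^{-1}|<\rho_q$ has only finitely many solutions for almost all $\xi$. Moreover one can require either {\rm(a)} that all $\gamma_q=0$, or {\rm(b)} that $\rho_q$ depend only on $|q|$.
\end{theorem}

\section{Sums over denominators}\label{sec:sums}

\subsection{Integers with many divisors}

For $Y\ge2$ let $\tau_Y(n)$ be the number of odd divisors of $n$ not exceeding $Y$.

\begin{lemma}\label{lem:sparse}
Let $A,\eps>0$. For $m\in\N$, $x>0$ and $k_o\le Y$,
\[
\sum_{\substack{m^2\le n<(m+1)^2\\ \tau_Y(n)>Y^\eps}}r(n)\ll_{A,\eps}m^3Y^{-A},\qquad
\sum_{\substack{\hj\le x\\ \tau_Y(kj)>Y^\eps}}r(j)\ll_{A,\eps}x^2Y^{-A}.
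\]
\end{lemma}

\begin{proof}
Fix an integer $h>(2A+1)/\eps$. We may assume that $Y$ is large. If $m<Y^h$, the first sum is empty by the divisor bound. Otherwise, summing over $m^2\le n<(m+1)^2$ and expanding the power,
\[
\sum_n\tau_Y(n)^h\ll m\sum_{l\le Y^h}\tau(l)^h/l\ll_h mY.
\]
So the first sum has $O(mY^{-2A})$ terms. Also $r(n)\ll m^2\sum_{l\mid n,\,l\le m}1/l$, which gives
\[
\sum_nr(n)^2\ll m^4\sum_{l,l'\le m}\frac1{ll'}\Big(\frac m{\sqrt{ll'}}+1\Big)\ll m^5.
\]
The first bound follows by Cauchy--Schwarz. In the second sum $\tau_Y(j_o)\ge\tau_Y(kj)/\tau(k_o)>Y^{\eps/2}$. Apply the first bound, with $\eps/2$, to the odd parts $j_o\le2^{-i/2}x$, and sum over $i\ge0$.
\end{proof}

\subsection{Sums over types}

For a finite set $I\subset\N$ put
\[
\Omega(I,Y)=\sum_{kj\in I,\ k_o\le Y}k^2r(k)r(j)\,\hj^{\,2}\Psi_{kj}^4.
\]
By \eqref{eq:r} the summand is $O(w_{kj}\vs(k)j_o/j)$. For fixed $kj$ and $k_o$ the numbers $j_o/j$ have sum at most $2$. Therefore
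\begin{equation}\label{eq:Omega}
\Omega(I,Y)\ll\log Y\sum_{n\in I}\tau_Y(n)w_n.
\end{equation}

\begin{lemma}\label{lem:charge}
Let $\theta\colon\N^3\to[0,1]$ be supported on triples $(k,j,j')$ with $k_o\le Y$ and $kj,kj'\in I$. Let $0<\delta\le1$ and suppose that $\sum_{\hj'\le x}r(j')\theta(k,j,j')\ll\delta x^2$ for all $k$, $j$ and $x\ge\hj$. Then
\[
\sum_{k,j,j'}\theta(k,j,j')\,r(k)r(j)r(j')\,k^2\min(\Psi_{kj},\Psi_{kj'})^4\ll\delta^{1/2}\,\Omega(I,Y).
\]
\end{lemma}

\begin{proof}
Where $\hj'\le\delta^{-1/4}\hj$, bound the minimum by $\Psi_{kj}$ and sum over $j'$ using the hypothesis. Elsewhere $\hj<\delta^{1/4}\hj'$. There bound the minimum by $\Psi_{kj'}$ and sum over $j$ using $\theta\le1$ and \eqref{eq:hat}.
\end{proof}

\subsection{Bohr sets on spheres}

For $z\ge2$ and $y\ge1$ put
\[
\fM(z,y)=\{\gamma\in\Qu:|\gamma-a/b|\le z^{-5}y^{-1/2}\text{ for some }a/b\text{ with }b\le z^2\}.
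\]
This set shrinks as $y$ grows. For $i\in\N$ put
\[
S_z(\gamma,i)=\max_{x\in\Qu}\#\{u\in\hur:N(u)=i,\ \|\gamma u-x\|\le z^{-6}\}.
\]
The centre $x$ may change with $i$, which is what allows the shift to move.

\begin{lemma}\label{lem:sphere}
If $\gamma\notin\fM(z,y)$, then $\sum_{i\le y}S_z(\gamma,i)\ll y^2/z+y^{3/2}$.
\end{lemma}

\begin{proof}
Let $\cB=\{h\in\hur:|h|\le2\sqrt y,\ \|\gamma h\|\le2z^{-6}\}$. We claim that
\begin{equation}\label{eq:Bohr}
\#\cB\ll1+y^2z^{-4}.
\end{equation}
This is clear if the points of $\cB$ are more than $z$ apart. Otherwise $\|\gamma t\|\le4z^{-6}$ for some $t\in\hur$ with $0<|t|\le z$. Then $\gamma=a/b+\eta$ with $b=N(t)\le z^2$ and $|\eta|\le4z^{-6}$. By hypothesis $|\eta|>z^{-5}y^{-1/2}$. For $h\in\cB$, the product $\eta h$ is within $2z^{-6}$ of one of $O((1+z^2|\eta|\sqrt y)^4)$ points of $b^{-1}\hur$. Each of these points confines $h$ to a ball of radius $2z^{-6}/|\eta|\ge1/2$. Hence $\#\cB\ll(z^{-6}/|\eta|+z^{-4}\sqrt y)^4\ll y^2z^{-4}$, as claimed.

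Next let $\nu(h)=\#\{u\in\hur:N(u)=N(u+h)\le y\}$, so that $\nu(0)\ll y^2$. If $0<|h|\le2\sqrt y$, write $h=lh_0$ with $l\in\N$ and $h_0$ primitive in the lattice $\hur$. The $u$ counted by $\nu(h)$ lie in one coset of $\hur\cap h_0^\perp$. The greatest common divisor of the integers $2\langle x,h_0\rangle$, $x\in\hur$, divides each coordinate of $2h_0$, so it is at most $2$. Thus $\hur\cap h_0^\perp$ has covolume $\gg|h_0|$. It contains the orthogonal vectors $\mathbf ih_0,\mathbf jh_0,\mathbf kh_0$, of length at most $2\sqrt y$. Hence $\nu(h)\ll y^{3/2}/|h_0|$ and
\[
\sum_h\nu(h)^2\ll y^4+y^3\sum_{l\ge1}\ \sum_{0<|h_0|\le2\sqrt y/l}|h_0|^{-2}\ll y^4.
\]
Two points counted by $S_z(\gamma,i)$ differ by an element of $\cB$. So
\[
\sum_{i\le y}S_z(\gamma,i)^2\le\sum_{h\in\cB}\nu(h)\ll y^2(\#\cB)^{1/2}.
\]
By Cauchy--Schwarz the sum in the lemma is $O(y^{3/2}(\#\cB)^{1/4})$, and \eqref{eq:Bohr} completes the proof.
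\end{proof}

\section{The proof when the critical sum converges}\label{sec:conv}

Suppose that the sum in Theorem~\ref{thm:KJ} converges. Then $\Psi_n\to0$, so for large $n$ only $O_B(r(n)n^2)$ of the balls $B_{p,q}$ with $N(q)=n$ meet $B$. For each $n_1$, those with $n\ge n_1$ cover $B\cap\cW(\Psi,\bg)$. Since $\sum_{n\ge n_1}r(n)n^2f(\Psi_n)\to0$, this set has $\sH^f$-measure zero.

\section{The proof when the critical sum diverges}\label{sec:div}

We remove a small proportion of the fractions and estimate the variance of the count of those that remain.

\subsection{Parameters and exceptional fractions}\label{sec:param}

Fix $0<\eps\le10^{-5}$ and $C\ge200$. Implied constants may depend on them, and $T$ is large in terms of them. Suppose that $\Psi$ has finite support and that $W:=\sum w_n\le T$. Only norms $n$ with $\Psi_n>0$ are considered. Put
\[
Z=T^2,\qquad D_0=T^{25},\qquad Y_0=T^C.
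\]
Call $n$ \emph{rich} if $\tau_{Y_0}(n)>Y_0^\eps$, and \emph{poor} otherwise. Let $\gamma_n^*$ be a point nearest to $\gamma_n$ among the $a/b$ with $b\le n_o^{1/20}$. For fractions of norm $n$, define $G(p,q)$ as in \S\ref{sec:G} using $\gamma_n^*$.

The \emph{scale} of a pair $(q,q')$ is the least $Y\in\{Y_0,2Y_0,4Y_0,\dots\}$ with $k_o\le Y$, and we write $z=Y^{1/4000}$. Each pair is placed in the first of the following classes whose condition it meets.
\begin{enumerate}
\item[(0)] $D>D_0$.
\item[(1)] $\max(\tau_Y(n),\tau_Y(n'))>Y^\eps$.
\item[(2)] $Y=Y_0$.
\item[(3)] $D\ge Y^{-1/8}$.
\item[(4)] $\max(j,j')>Y^{1/100}=z^{40}$.
\item[(5)] All other pairs.
\end{enumerate}
The class depends only on the type, and is unchanged when $q$ and $q'$ are interchanged. In classes 3, 4 and 5 we have $Y/2<k_o\le Y$.

Call a pair in class 4 \emph{major} if $\gamma_n\in\fM(z,j')$ and $\gamma_{n'}\in\fM(z,j)$. Call a fraction $(p,q)$ \emph{exceptional} if $B_{p,q}$ meets some $B_{p',q'}$ for which $(q,q')$ is major and $j>z^{40}$.

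\begin{lemma}\label{lem:exc}
The proportion of fractions of norm $n$ which are exceptional is $O(1/T)$.
\end{lemma}

\begin{proof}
Fix $j$; this fixes $k$ and $z$. At most one point $a/b$ with $b\le z^2$ is within $z^{-5}$ of $\gamma_n$, and we fix such a representation of it. Let $(p,q)$ be exceptional for this $j$, and let $a'/b'$ be the approximation to $\gamma_{n'}$ given by $\gamma_{n'}\in\fM(z,j)$. By \eqref{eq:meet},
\[
|(p+a/b)u-(p'+a'/b')v|<2D+2z^{-5}<z^{-4}\le1/(bb').
\]
The quaternion on the left lies in $(bb')^{-1}\hur$, so it vanishes. Thus $bb'(p+a/b)q^{-1}$ lies in $\hur q^{-1}\cap\hur q'^{-1}=\hur d^{-1}$. Writing $q=dt$, we get $b'(bp+a)\in\hur t$.

There are at most $r(k)r(j)z^2$ choices for $d,t,b'$. The group $\hur/\hur t$ has four generators, so each choice allows at most $(bb')^4\le z^{16}$ classes of $p$ modulo $\hur t$. Each of these splits into $k^2$ classes modulo $\hur q$. By \eqref{eq:r}, the proportion arising from $j$ is $O(z^{18}\vs(j)j^{-2})=O(\vs(j)j^{-3/2})$. Now sum over $j>Y_0^{1/100}\ge T^2$.
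\end{proof}

\subsection{The variance}

Let $1\le J\le Z$ and $\cG\subset[1,J]$. Let $E_q$ be the sum of $\chi_{p,q}$ over those $p\in\hur$ for which $(p,q)$ is not exceptional and $G(p,q)\in\cG$. Put $X_n=\sum_{N(q)=n}E_q$, and $w(I)=\sum_{n\in I}w_n$.

\begin{lemma}\label{lem:var}
We have $\Var\sum_{n\in I}X_n\ll Vw(I)$ in each of the following cases.
\begin{enumerate}
\item[(a)] Every $n\in I$ is poor, $\cG=[1,Z]$ and $V=Y_0^{2\eps}$.
\item[(b)] Every $n\in I$ is rich and $V=J$.
\item[(c)] Every $n\in I$ is rich, $\bg$ is as in Theorem~\ref{thm:sqrt}(c), $C\ge100\omega$, $T$ is large in terms of $\gamma$, and $V=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose majorants $\tilde F_q\ge E_q$. In case (a) take $\tilde F_q=F_q$. In the other cases, M\"obius inversion gives numbers $\lambda_l$ with $|\lambda_l|\le\tau(l)$ and $\sum_{l\mid G}\lambda_l=1_{\cG}(G)$ for all $G\in\N$. Take
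\[
\tilde F_q=F_q^\phi,\qquad\phi(p)=\Big(\sum_{l\mid G(p,q),\ l\le Z}\lambda_l\Big)^2.
\]
Here $\phi=1_{\cG}(G)$ when $G\le Z$, and $0\le\phi\le\tau(G)^4$ always. Since $\sum_{j>Z}\tau(j)^4\vs(j)j^{-2}\ll1/T$, Lemmas~\ref{lem:G} and~\ref{lem:exc} give $\sum_{N(q)=n}\int(\tilde F_q-E_q)\ll w_n/T$ in all cases. As $w(I)\le T$, replacing each $E_q$ by $\tilde F_q$ changes the square of the mean of $\sum_IX_n$ by $O(w(I))$. Hence
\begin{equation}\label{eq:split}
\Var\sum_{n\in I}X_n\ll w(I)+\sum_{\text{classes }0,2}|\Cov(\tilde F_q,\tilde F_{q'})|+\sum_{\text{classes }1,3,4,5}\int E_qE_{q'},
\end{equation}
where the sums are over pairs with $n,n'\in I$.

\smallskip\noindent\emph{Class 0.}
The weight in $\tilde F_q$ is a linear combination of indicators of conditions $l\mid G(p,q)$ with $l\le Z^2$. The absolute values of the coefficients have sum at most $Z^4$. Any two such indicators have a common period at most $Z^4$. By Lemma~\ref{lem:overlap}(c), the covariance is $O(Z^{12}\mu_q\mu_{q'}/D_0)$. The class contributes $O(w(I)^2/T)=O(w(I))$.

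\smallskip\noindent\emph{Class 1.}
Fix the scale $Y$. Since $D_0^4\le Y$, Lemma~\ref{lem:overlap}(a) gives $\int E_qE_{q'}\ll Yk^2\psi^4$. By symmetry we may assume $\tau_Y(kj')>Y^\eps$. Let $\theta$ be the indicator of the types in question. By Lemma~\ref{lem:sparse}, Lemma~\ref{lem:charge} applies with $\delta=Y^{-8}$. Using Lemma~\ref{lem:type} and \eqref{eq:Omega}, we find that the contribution is
\[
\ll Y\cdot Y^{-4}\,\Omega(I,Y)\ll Y^{-1}w(I).
\]
The sum over $Y$ is $O(w(I))$.

\smallskip\noindent\emph{Class 2.}
Here $n$ and $n'$ are poor, so we are in case (a) and $\tilde F_q=F_q$. Write $\Omega=\Omega(I,Y_0)$. If $\hj'\le\hj/D_0^2$, we use the bound $O(D_0^4k^2\Psi_{kj}^4)$ for the covariance, from Lemma~\ref{lem:overlap}(a). Summing over $j'$ by \eqref{eq:hat} gives a total of $O(\Omega)$. The same holds with $j$ and $j'$ interchanged.

In the remaining range we use Lemma~\ref{lem:overlap}(b) together with
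\[
2\Psi_n^2\Psi_{n'}^2\le\Psi_n^4(\hj/\hj')^2+\Psi_{n'}^4(\hj'/\hj)^2.
\]
For fixed $j$, the sum of $r(j')/(\hj')^2$ over this range is $O(\log D_0)$ by \eqref{eq:hat}. By symmetry and \eqref{eq:Omega}, the class contributes $O(\Omega\log D_0)=O(Y_0^{2\eps}w(I))$.

\smallskip\noindent\emph{Class 3.}
By Lemma~\ref{lem:overlap}(a), $\int E_qE_{q'}\ll Y^{1/2}\mu_q\mu_{q'}$. Fix $n$, $n'$ and $Y$. There are at most $Y^\eps$ choices for $k_o$, and $k_o$ determines $k$ because $j$ and $j'$ are not both even. By Lemma~\ref{lem:type} and \eqref{eq:r}, each $k$ accounts for
\[
\ll r(k)r(j)r(j')\ll r(n)r(n')Y^{-1}\log Y
\]
pairs. So the scale $Y$ contributes $O(Y^{-1/3}w(I)^2)=O(Y^{-1/4}w(I))$. The sum over $Y$ is $O(w(I))$.

\smallskip\noindent\emph{Class 4.}
For a major pair $E_qE_{q'}=0$, since of any two balls that meet, at least one belongs to an exceptional fraction. Fix $Y$ and assume, by symmetry, that $\gamma_n\notin\fM(z,j')$. We have $2D\le z^{-6}$. By \eqref{eq:meet}, for each $v$ at most $S_z(\gamma_n,j')$ values of $u$ give a non-zero integral. That integral is $O(k^2\psi^4)$. So the contribution is bounded by a constant times the sum in Lemma~\ref{lem:charge}, with $\theta=S_z(\gamma_{kj},j')/r(j')$ on the types in question and $\theta=0$ elsewhere.

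To check the hypothesis of that lemma, fix $k$, $j$ and $x\ge\hj$. If $\theta\ne0$ for some $j'$ with $\hj'\le x$, then $x^2\ge\max(j,j')>z^{40}$. Put $y=xz^{1/4}$. The terms with $j'>y$ have $j'/j'_o=(j'/\hj')^2>z^{1/2}$, so by \eqref{eq:hat} they give $O(x^2z^{-1/2})$. If there is a non-zero term with $j'\le y$, then $\gamma_{kj}\notin\fM(z,y)$. By Lemma~\ref{lem:sphere} these terms give $O(y^2/z+y^{3/2})=O(x^2z^{-1/2})$.

Thus Lemma~\ref{lem:charge} applies to the set $\{n\in I:\tau_Y(n)\le Y^\eps\}$ with $\delta=z^{-1/2}$. The scale $Y$ contributes $O(Y^{\eps-1/16000}(\log Y)w(I))$, and the sum over $Y$ is $O(w(I))$.

\smallskip\noindent\emph{Class 5.}
Fix a type and put $M=\max(j,j')\le Y^{1/100}$. From $w_n\le T$ we get $\Psi_n^4\le T/(k_ok^2j^2)$, and likewise for $n'$. Hence $D^4\le TM^2/k_o$. Since $T\le Y^{1/200}$, it follows that $4D\sqrt M\le Y^{-1/5}$. Let $\mathcal U$ be the set of $(u,v)$ arising from pairs of this type with $\int E_qE_{q'}>0$. We claim that
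\begin{equation}\label{eq:U}
\#\mathcal U\ll\kappa(j)\kappa(j'),\qquad\text{where }\ \kappa(j)=\vs(j)\min(j_o,J).
\end{equation}

We may assume $\#\mathcal U>24$. If two elements of $\mathcal U$ satisfy $u_1v_1^{-1}=u_2v_2^{-1}$, then $(u_2,v_2)=(u_1t,v_1t)$ with $|t|=1$. As $\hur u_1+\hur v_1=\hur$, the quaternion $t$ is a unit of $\hur$. So we can choose two elements for which $e=u_1\bar v_1-u_2\bar v_2\ne0$. Multiply $\gamma_nu_i-\gamma_{n'}v_i$ on the right by $\bar v_i$ and subtract. The terms $j\gamma_{n'}$ cancel, and \eqref{eq:meet} gives $\|\gamma_ne\|<4D\sqrt M$. With $b=N(e)$, therefore,
\begin{equation}\label{eq:rational}
|\gamma_n-a/b|\le Y^{-1/5}\quad\text{for some $a\in\hur$},\qquad b\le4M^2\le4Y^{1/50}.
\end{equation}
Now $Y/2<n_o\le Y^{1.01}$. Hence $b\le n_o^{1/20}$, and distinct points with such denominators are at least $n_o^{-1/10}>2Y^{-1/5}$ apart. So $a/b=\gamma_n^*$. In the same way \eqref{eq:rational} holds for $\gamma_{n'}$, with $a'/b'=\gamma_{n'}^*$.

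If a ball $B_{p,q}$ occurring in $E_q$ meets a ball $B_{p',q'}$ occurring in $E_{q'}$, then
\[
|(p+\gamma_n^*)u-(p'+\gamma_{n'}^*)v|<2D+2Y^{-1/5}\sqrt M<1/(bb'),
\]
so the left side vanishes. By Lemma~\ref{lem:coincide}, $v\in s\hur$, where $s$ depends only on the type, and $j_1=j/N(s)$ is a divisor of $j$ with $j_1\le G(p,q)\le J$. The number of possible $v$ is thus at most $r(j_1)\le24\kappa(j)$. The same argument applies to $u$, and \eqref{eq:U} follows.

Each type contributes $O(\#\mathcal U\,r(k)k^2\psi^4)$, and $r(k)k^2\psi^4\le w_n/(j^2j_o)$ by \eqref{eq:r}. By symmetry we may assume $\hj'\le\hj$. Since $\kappa(j')\le\min(r(j'),J\vs(j'))$, \eqref{eq:hat} gives
\[
\sum_{\hj'\le\hj}\kappa(j')\ll\min(\hj^{\,2},J\hj)\le j\min(j_o,J).
\]
So the whole class contributes $O(\sum_{n\in I}w_nK_n)$, where
\begin{equation}\label{eq:K}
K_n=\sum_{j\mid n}\frac{\vs(j)\min(j_o,J)^2}{\hj^{\,2}}\le2\sum_{j\mid n_o}\vs(j)\min(1,J^2/j^2).
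\end{equation}
We always have $K_n\ll J$, and (b) follows from \eqref{eq:split}. In case (a), the divisors $j\le Z^2$ contribute $O(Y_0^\eps\log Y_0)$ to the last sum, and the others contribute $O(1)$. This proves (a).

In case (c), the types with $\#\mathcal U\le24$ satisfy \eqref{eq:U} with $J=1$, and so contribute $O(w(I))$. For the other types, \eqref{eq:rational} forces $M\gg_\gamma Y^{1/(10\omega)}\ge T^{10}$. Hence $\hj^{\,2}\ge M\ge Z^4$. By \eqref{eq:hat}, the terms with $\hj\ge Z^2$ contribute $O(1)$ to the first sum in \eqref{eq:K}. This proves (c).
\end{proof}

\subsection{The proof of Theorem~\ref{thm:max}}

Replace $\Psi_n$ by $0$ for $n\ge Q^2$, so that $W=W(Q)$. The maximum in the theorem has integral at most $2W$, and this settles bounded $\lambda$. The case $W>\lambda^{3/2}$ is trivial. So we may apply \S\ref{sec:param} with $T=\lambda^{3/2}$, $C=200$ and $\eps=10^{-5}$.

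Let $J_0$ be the largest power of $2$ not exceeding $\lambda^{1/2}$. From the non-exceptional fractions form the following families:
\begin{itemize}
\item those of poor norm with $G\le Z$;
\item for each $J=2^{-i}J_0\ge1$ with $i\ge0$, those of rich norm with $J/2<G\le J$.
\end{itemize}
By Lemmas~\ref{lem:G} and~\ref{lem:exc}, the solutions from fractions in no family have mean $O(W/J_0)$. So their maximal deviation from the mean has integral $O(W/J_0)$. It exceeds $\lambda/2$ on a set of measure $O(W\lambda^{-3/2})$.

For the first family apply Lemma~\ref{lem:RM} with $K=1$ and $2^L\asymp T$. By Lemma~\ref{lem:var}(a), its maximal deviation has $L^2$ norm $O(\sqrt W\,T^{1/500}\log T)=O(\sqrt{WJ_0})$. For the family with $J=2^{-i}J_0$ we have $K\ll1/J$ by Lemma~\ref{lem:G}, and $V\ll J$ by Lemma~\ref{lem:var}(b). With $L=2i$, its maximal deviation has $L^2$ norm
\[
\ll(i+1)2^{-i/2}\sqrt{WJ_0}+2^{-i}W/J_0.
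\]
Since $W\ll J_0^3$, the sum of all these norms is $O(\sqrt{WJ_0})$. By Chebyshev's inequality, the sum of the maximal deviations exceeds $\lambda/2$ on a set of measure $O(WJ_0/\lambda^2)=O(W\lambda^{-3/2})$. \qed

\subsection{The proofs of Theorems~\ref{thm:count}(a) and~\ref{thm:sqrt}}

Let $Q_i$ be the largest $Q$ with $W(Q)\le2^{i+1}$; in Theorem~\ref{thm:sqrt}(b), take the largest such integer. Given $\delta>0$, apply Theorem~\ref{thm:max} with $Q=Q_i$ and $\lambda=\delta\Phi(2^i)$. The resulting measures are summable, because $\sum2^i\Phi(2^i)^{-3/2}<\infty$ by condensation. By the Borel--Cantelli lemma, for almost all $\xi$ and all large $i$,
\[
|\cN(\xi,Q)-W(Q)|\le\delta\Phi(W(Q))\qquad\text{whenever }2^i<W(Q)\le2^{i+1}.
\]
Letting $\delta\to0$ through a sequence proves Theorem~\ref{thm:count}(a).

For Theorem~\ref{thm:sqrt}, truncate $\Psi$ at $Q_i$ and take $T=2^{i+1}$. Fix $C\ge200$, with $C\ge100\omega$ in case (c). By Lemmas~\ref{lem:RM} and~\ref{lem:var}(a), the non-exceptional fractions of poor norm with $G\le Z$ have maximal deviation $O(T^{1/2+C\eps}\log T)$ in $L^2$. In case (c) the same holds for rich norms, by Lemma~\ref{lem:var}(c).

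In cases (a) and (b) the rich norms can be discarded, since $\sum_{n\text{ rich}}w_n\ll W/Y_0$. In case (b) this is the first bound of Lemma~\ref{lem:sparse} with $A=1$. In case (a) it follows by partial summation, as the same bound gives
\[
\sum_{n\le x,\ n\text{ rich}}r(n)n^2\ll Y_0^{-1}\sum_{n\le x}r(n)n^2.
\]

In every case the remaining solutions have mean $O(1)$, by Lemmas~\ref{lem:G} and~\ref{lem:exc}. So the maximal deviation up to $Q_i$ exceeds $T^{1/2+2C\eps}$ on a set of measure $O(T^{-C\eps}+T^{-1/2})$. This is summable in $i$, and $\eps$ may be taken arbitrarily small. \qed

\subsection{The proof of Theorem~\ref{thm:KJ}}

Suppose that the critical sum diverges. Every quaternion is within $1/|q|$ of a resonant point with denominator $q$. So if $\Psi_n\not\to0$, then $\cW(\Psi,\bg)=\Qu$.

Otherwise arrange in a sequence the non-empty balls $B_{p,q}$ whose centres have length at most $N(q)$. Their radii tend to $0$. When each radius $\Psi_n$ is replaced by $f(\Psi_n)^{1/4}$, the lim sup of the sequence becomes $\cW((f\circ\Psi)^{1/4},\bg)$. This set has full measure by Theorem~\ref{thm:count}(a) with $\Phi(x)=x$. Now apply Theorem~\ref{thm:MTP}. \qed

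\section{Sharpness of the results}\label{sec:sharp}

\subsection{The proof of Theorem~\ref{thm:count}(b)}

Here $\bg=0$, and $G$ is formed with $\gamma^*=0$.

\begin{lemma}\label{lem:block}
Let $J\ge3$ be an integer. For every sufficiently small $w>0$ there is a finitely supported $\Psi$ for which the total number $H(\xi)$ of solutions of \eqref{eq:main} satisfies
\[
\int H=w,\qquad\mu\{H\ge J^2\}\ge w/(96J^3).
\]
\end{lemma}

\begin{proof}
Let $\mathcal S(x)$ be the set of odd $n\le x$ with no prime factor above $J$, and put $R(x)=\sum_{n\in\mathcal S(x)}r(n)n^2$. Then $R(x)\ll_Jx^3(\log2x)^{J+1}$. So $R(Jx)\le2J^3R(x)$ for some $x\ge1$, since otherwise $R(J^i)\ge2^iJ^{3i}$ for all $i$. Let $\Psi_n=\rho$ on $\mathcal S(Jx)$ and $\Psi_n=0$ elsewhere, where $w=\pi^2\rho^4R(Jx)$.

The sum of $(\ell+1)/\ell^3$ over odd primes is less than $1/2$. By Lemma~\ref{lem:G}, at least $R(x)/2$ fractions with norm in $\mathcal S(x)$ therefore have $G=1$. For these, $q\hur=\{h\in\hur:pq^{-1}h\in\hur\}$, so they give at least $R(x)/48$ distinct points of $\T$. Each point equals $(pt)(qt)^{-1}$ for every $t$ of odd norm at most $J$, and there are at least $J^2$ such $t$. Thus $H\ge J^2$ on the ball of radius $\rho$ about each point. For small $\rho$ these balls are disjoint and each has measure $\pi^2\rho^4$.
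\end{proof}

Call such a $\Psi$ a \emph{block}. Since $r(4n)=r(n)$, the elements of norm $4^an$ are exactly the $2^aq$ with $N(q)=n$. So moving a block from the norms $n$ to the norms $4^an$, and dividing its radius by $2^a$, replaces $H(\xi)$ by $H(2^a\xi)$.

As $\sum\Phi(m)^{-3/2}$ diverges, there are integers $J_m\ge3$ with $J_m^2/\Phi(m)\to\infty$ and $\sum J_m^{-3}=\infty$. For $m=1,2,\dots$ in turn, choose a large integer $L_m$ and take $L_m$ copies of a block with $J=J_m$ and $w=1/L_m$. Number all these blocks consecutively. Move the $i$th by an exponent $a_i$, and let
\[
A_i=\{\xi:H_i(2^{a_i}\xi)\ge J_m^2\},
\]
where $m$ is the stage to which it belongs. Then $\sum\mu(A_i)=\infty$.

The doubling map of $\T$ is mixing. So the $a_i$ can be chosen successively in such a way that each block is supported beyond all earlier ones and
\[
\mu(A_i\cap A_{i'})\le\mu(A_i)\mu(A_{i'})+4^{-i}\qquad(i'<i).
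\]
Let $\Psi$ be the sum of the moved blocks. The partial sums of $\sum1_{A_i}$ have variance at most their mean plus $O(1)$. By Chebyshev's inequality, almost every $\xi$ lies in infinitely many $A_i$. If $\xi\in A_i$, then $\cN(\xi,Q)-W(Q)$ rises by at least $J_m^2-1$ across the $i$th block, where $m-1\le W(Q)\le m$. At one end of the block its absolute value is therefore at least $(J_m^2-1)/2$. Since $J_m^2/\Phi(m)\to\infty$, the result follows. \qed

\subsection{The proof of Theorem~\ref{thm:false}}

The sum of the reciprocals of the primes diverges. So there are pairwise coprime odd squarefree integers $n_i$ with
\[
\prod_{\ell\mid n_i}\Big(1-\frac1{3\ell}\Big)\le2^{-i},\qquad\text{and hence}\qquad\frac{\sigma(n_i)}{n_i}\ge2^i.
\]
In each case we attach to $n=n_i$ a finite set of denominators, disjoint from the others. It will contribute at least $1$ to $\sum|q|^4\rho_q^4$, while its balls cover measure $O(2^{-i})$. All other $\rho_q$ are zero. The Borel--Cantelli lemma then gives the theorem.

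\smallskip
(a) We adapt the example of Duffin and Schaeffer \cite{DS}. Take the denominators $q=(n/e)t$ with $e\mid n$ and $N(t)=e$, all with radius $\rho=2^{-i/4}/n$. As $q^{-1}=\bar t/n$, the resonant points lie in $n^{-1}\hur$. So the balls cover measure at most $\pi^2n^4\rho^4=\pi^22^{-i}$. On the other hand,
\[
\sum_q|q|^4\rho^4=2^{-i}\sum_{e\mid n}r(e)/e^2\ge2^{-i}\sigma(n)/n\ge1.
\]

(b) Take all $q$ of norm $n$, with the radius $\rho$ given by $r(n)n^2\rho^4=1$. Put $\Lambda_q=\hur q^{-1}/\hur$. This group is the direct sum, over $\ell\mid n$, of the groups $\Lambda_t$, where $t$ is a left divisor of $q$ of norm $\ell$. For each $\ell$ there are $\ell+1$ groups $\Lambda_t$, one for each ideal $t\hur$. They have order $\ell^2$ and lie in $\ell^{-1}\hur/\hur$, which has order $\ell^4$.

Translate these $\ell+1$ subgroups by independent uniformly random elements $x_t$ of $\ell^{-1}\hur/\hur$. The expected size of the union is
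\[
\ell^4\big(1-(1-\ell^{-2})^{\ell+1}\big)\le(\ell+1)\ell^2\Big(1-\frac1{2\ell}+\frac1{6\ell^2}\Big)\le(\ell+1)\ell^2\Big(1-\frac1{3\ell}\Big).
\]
For each $\ell$ fix translates whose union is no larger than this. Let $x_q\in\Qu$ represent the sum over $\ell\mid n$ of the $x_t$ belonging to $q$, and put $\gamma_q=x_qq$. The resonant points with denominator $q$ form the coset $x_q+\Lambda_q$. All these cosets lie in the product of the chosen unions, which has at most $2^{-i}\sigma(n)n^2$ points. So the balls cover measure at most $\pi^22^{-i}$. \qed

\smallskip
The radii in (b) are far from monotonic. Whether Khintchine's theorem holds for decreasing $\Psi$ and arbitrary shifts $\gamma_q$ is not decided here.

\end{document}
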